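\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dbar}{\overline{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Entire solutions of the Yang--Laine difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 39A45, Secondary 30D35, 30D05}
\keywords{Nonlinear difference equation, entire solution, infinite order, hyper-order, Poincar\'e function, Nevanlinna theory}

\begin{abstract}
If a non-constant polynomial $q$ has no zeros in common with $\sin bz$, then for all $n\geq2$ and $c\neq0$ the equation $f(z)^n+q(z)f(z+1)=c\sin bz$ has uncountably many entire solutions of infinite order. This disproves a conjecture of Yang and Laine, and it is a special case of a necessary and sufficient condition for the existence of entire solutions. We also find their least possible growth. For non-real $b$ the least hyper-order is one, whereas for real $b$ the slowest solutions satisfy $\log\log T(r,f)\sim (n-1)|b|r/(n\deg q)$. The main tools are an exact linearization of the equation far to the left and a Liouville-type theorem for a limiting equation. Examples with no entire solution and with exactly one are included.
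\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Shimomura \cite{shimomura}, the difference equation $f(z+1)=P(f(z))$ has a non-constant entire solution whenever $P$ is a non-constant polynomial. Yanagihara \cite{yanagihara} obtained meromorphic solutions for rational $P$, and showed that they are of infinite order if $\deg P\geq 2$. When the coefficients depend on $z$, and in particular when they are transcendental, the existence of global solutions is much less well understood.

Yang and Laine \cite{yanglaine} considered the equation
\begin{equation}\label{YL}
f(z)^n+q(z)f(z+1)=c\sin bz,
\end{equation}
where $n\geq2$ is an integer, $q$ is a non-constant polynomial and $b,c\in\C\setminus\{0\}$. These assumptions are in force throughout the paper. They proved that for $n=3$ there are no entire solutions of finite order, and they conjectured that \eqref{YL} never has an entire solution of infinite order. Further results on finite-order solutions of equations of this type can be found, for example, in \cite{liuyangliu,wangli,xucaoliu}. We will show that the conjecture fails for all $n$, $b$ and $c$ and for almost all $q$, and we will characterize the equations for which it holds.

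There is an obvious local obstruction to the existence of entire solutions. Put $h(z)=c\sin bz$. By a \textit{formal solution over} $\alpha\in\C$ we mean a sequence $(\varphi_k)_{k\in\Z}$ of formal power series $\varphi_k\in\C[[t]]$ such that
\begin{equation}\label{formal}
\varphi_k(t)^n+q(\alpha+k+t)\varphi_{k+1}(t)=h(\alpha+k+t)
\end{equation}
for all $k\in\Z$. The Taylor series of an entire solution at the points $\alpha+k$ form such a sequence. We call equation \eqref{YL} \textit{exceptional} if $b\in\pi\Z$ and, in addition, $q$ and $\sin bz$ have a common zero. For all other equations the local obstruction is the only one.

\begin{theorem}\label{main}
If equation \eqref{YL} is not exceptional, then the following statements are equivalent.
\begin{itemize}
\item[(i)] There is an entire solution.
\item[(ii)] There is a formal solution over every zero of $q$.
\item[(iii)] There are uncountably many entire solutions of infinite order.
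\end{itemize}
\end{theorem}

Condition (ii) is not always satisfied.

\begin{example}\label{none}
Suppose that a multiple zero $\alpha$ of $q$ is also a zero of $\sin bz$. Then \eqref{formal} forces $\varphi_0^n$ to have a simple zero at $t=0$, which is impossible. Thus $f(z)^n+z^2f(z+1)=c\sin bz$ has no entire solutions.
\end{example}

An exceptional equation has at most one entire solution, and the only candidate is identified in Theorem~\ref{exceptional} below. In the absence of common zeros, condition (ii) is automatic.

\begin{corollary}\label{generic}
If $q$ and $\sin bz$ have no common zeros, then \eqref{YL} has uncountably many entire solutions of infinite order.
\end{corollary}

\begin{proof}
Given $\alpha$, choose $k_0$ such that $q(\alpha+k)\neq0$ for $k\geq k_0$. Put $\varphi_{k_0}=1$, and define $\varphi_k$ for $k>k_0$ by \eqref{formal}. Now let $k<k_0$, and suppose that $\varphi_{k+1}$ has been found with $\varphi_{k+1}(0)\neq0$. Multiplying $\varphi_{k+1}$ by an $n$th root of unity does not affect the equations already solved. Since $q(\alpha+k)$ and $h(\alpha+k)$ are not both zero, we can arrange in this way that $h(\alpha+k)\neq q(\alpha+k)\varphi_{k+1}(0)$. Then \eqref{formal} has a solution $\varphi_k$ with $\varphi_k(0)\neq0$. This gives a formal solution, and Theorem~\ref{main} applies.
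\end{proof}

We next turn to the growth of the solutions. We use the standard notation of Nevanlinna theory \cite{hayman}, and denote the \textit{hyper-order} of $f$ by
\begin{equation*}
\varsigma(f)=\limsup_{r\to\infty}\frac{\log^+\log^+T(r,f)}{\log r}.
\end{equation*}
The usual approach to equations such as \eqref{YL} is based on estimates for the proximity function of $f(z+1)/f(z)$. These are available for functions of finite order \cite{chiangfeng,halburdk} and of hyper-order less than one \cite{hkt}, but they break down at hyper-order one. The second aim of this paper is to find how slowly an entire solution of \eqref{YL} can grow. The answer depends on whether $b$ is real.

\begin{theorem}\label{growth}
Let $f$ be an entire solution of \eqref{YL}, and let $d=\deg q$. Then $\varsigma(f)\geq1$. If $b$ is real, then
\begin{equation}\label{lower}
\liminf_{r\to\infty}\frac{\log\log T(r,f)}{r}\geq\frac{(n-1)|b|}{nd}.
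\end{equation}
Moreover, every equation \eqref{YL} which has an entire solution has one such that
\begin{equation*}
\varsigma(f)=1\quad\text{if } b\notin\R,\qquad
\lim_{r\to\infty}\frac{\log\log T(r,f)}{r}=\frac{(n-1)|b|}{nd}\quad\text{if } b\in\R.
\end{equation*}
\end{theorem}

The inequality $\varsigma(f)\geq1$ is in the line of the earlier non-existence results. The new assertions are \eqref{lower} and the sharpness of both bounds. In particular, for real $b$ the conjecture of Yang and Laine is true within the class of functions of finite hyper-order, although it is false in general.

We begin in section~\ref{liouvillesec} with the Liouville-type theorem behind the lower bounds. In section~\ref{linsec} equation \eqref{YL} is reduced to a linear equation, whose solutions are described in section~\ref{linearsec}. Section~\ref{excsec} deals with exceptional equations and with further examples. The linear equation is solved in section~\ref{linearproof}, and Theorems~\ref{main} and~\ref{growth} are proved in sections~\ref{mainproof} and~\ref{growthproof}.

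Replacing $(b,c)$ by $(-b,-c)$ if necessary, we assume from now on that $\im b\leq0$, and that $b>0$ if $b$ is real. We write $z=x+iy$ and
\begin{equation*}
\nu=\frac{nd}{n-1},\qquad
\gamma=\begin{cases} b/\nu, & b\in\R,\\ 0, & b\notin\R.\end{cases}
\end{equation*}
The letter $C$ denotes positive constants, not always the same.

\section{A Liouville-type theorem for the limiting equation}\label{liouvillesec}

Near the curve where $|h|$ and $|q|^{n/(n-1)}$ are comparable, a rescaling of \eqref{YL} leads to equation \eqref{limit} below. We treat it by eliminating the exponential and using Clunie's argument \cite{clunie}, much as in \cite{yanglaine}. We need the following consequence of \cite[Theorem~5.1]{hkt}: if $W$ is a non-constant meromorphic function of finite order, then
\begin{equation}\label{logdiff}
m\left(r,\frac{W(z+1)}{W(z)}\right)=O\left(\frac{\log r}{r}\,T(r,W)\right)
\end{equation}
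on an unbounded set of values of $r$.

\begin{theorem}\label{liouville}
Let $b\neq0$, $\im b\leq0$ and $\mu\neq0$. Then the equation
\begin{equation}\label{limit}
W(z)^n-W(z+1)=\mu e^{-ibz}
\end{equation}
has no entire solution such that $|W(z)|\leq C(1+e^{\im(bz)/n})$ for all $z\in\C$.
\end{theorem}

\begin{proof}
Such a solution $W$ is non-constant and satisfies $T(r,W)=O(r)$. Put $V=nW'+ibW$. Applying $d/dz+ib$ to \eqref{limit}, we obtain
\begin{equation*}
W(z)^{n-1}V(z)=W'(z+1)+ibW(z+1).
\end{equation*}
We use this identity where $|W|>1$, and the definition of $V$ where $|W|\leq1$. It follows that
\begin{equation*}
m(r,V)\leq m\left(r,\frac{W'}{W}\right)+m\left(r,\frac{W'(z+1)}{W(z+1)}\right)
+m\left(r,\frac{W(z+1)}{W(z)}\right)+O(1).
\end{equation*}
By the lemma on the logarithmic derivative and \eqref{logdiff}, the right side is $O(\log r)$ on an unbounded set. Hence the entire function $V$ is a polynomial. Since $W$ is bounded in the half-plane $\im(bz)\leq1$, Cauchy's estimate shows that $V$ is bounded for $\im(bz)\leq0$. Therefore $V$ is constant, and $W=c_0+c_1e^{-ibz/n}$ for some $c_0,c_1\in\C$.

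Equation \eqref{limit} now becomes the identity
\begin{equation*}
(c_0+c_1\omega)^n-c_0-c_1e^{-ib/n}\omega=\mu\omega^n
\end{equation*}
between polynomials in $\omega$. Comparing the coefficients of $\omega^n$, $\omega$ and $1$, we find in turn that $c_1\neq0$, that $nc_0^{n-1}=e^{-ib/n}$, and that $c_0^{n-1}=1$. Thus $n=|e^{-ib/n}|=e^{\im b/n}\leq1$, a contradiction.
\end{proof}

To apply this theorem we introduce the escape radius
\begin{equation*}
\rho(z)=K\left((1+|z|)^{d/(n-1)}+e^{|\im(bz)|/n}\right),
\end{equation*}
where $K\geq1$ is fixed by the next lemma.

\begin{lemma}\label{escape}
If $K$ is large enough, then every entire solution $f$ of \eqref{YL} has the following property: if $|f(z)|\geq e\rho(z)$, then $\log|f(z+k)|\geq n^k$ for all integers $k\geq0$.
\end{lemma}

\begin{proof}
We have $\rho(z+1)\leq C_0\rho(z)$, where $C_0$ does not depend on $K$. Choose $K$ so that $|h|\leq\rho^n/2$ and $|q|\leq\rho^{n-1}/(2C_0)$ in $\C$. If $|f(z)|\geq\rho(z)$, then \eqref{YL} gives $|q(z)f(z+1)|\geq|f(z)|^n/2$, and so
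\begin{equation*}
\frac{|f(z+1)|}{\rho(z+1)}\geq\left(\frac{|f(z)|}{\rho(z)}\right)^n.
\end{equation*}
The assertion follows by iteration, since $\rho\geq1$.
\end{proof}

\begin{lemma}\label{rescaling}
Let $f$ be an entire solution of \eqref{YL}, and let $z_j\to\infty$ be a sequence such that
\begin{equation}\label{curve}
\im(bz_j)=\nu\log|z_j|+O(1).
\end{equation}
Then there is no sequence $R_j\to\infty$ such that $|f|\leq e\rho$ in all the discs $|z-z_j|<R_j$.
\end{lemma}

\begin{proof}
Suppose that there is one. Choose $\sigma_j$ with $\sigma_j^{n-1}=-q(z_j)$, and put $W_j(z)=f(z_j+z)/\sigma_j$ for large $j$. Then
\begin{equation}\label{Wj}
W_j(z)^n-\frac{q(z_j+z)}{q(z_j)}W_j(z+1)=\frac{c}{2i}\cdot\frac{e^{ib(z_j+z)}-e^{-ib(z_j+z)}}{\sigma_j^n}.
\end{equation}
By \eqref{curve}, the three numbers $|\sigma_j|^n$, $|z_j|^\nu$ and $|e^{-ibz_j}|$ are comparable, and $e^{ibz_j}\to0$. Hence there is a constant $C$ such that, on any compact set, $|W_j(z)|\leq C(1+e^{\im(bz)/n})$ for all large $j$. Along a subsequence, $W_j$ converges locally uniformly in $\C$, and the right side of \eqref{Wj} converges to $\mu e^{-ibz}$ with $\mu\neq0$. The limit function contradicts Theorem~\ref{liouville}.
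\end{proof}

\begin{corollary}\label{infinite}
Every entire solution $f$ of \eqref{YL} satisfies $\varsigma(f)\geq1$. In particular, it is of infinite order.
\end{corollary}

\begin{proof}
Lemma~\ref{rescaling} with $bz_j=j+i\nu\log j$ shows that $|f(z_0)|>e\rho(z_0)$ for some $z_0$. By Lemma~\ref{escape}, $\log M(r,f)\geq n^{r-|z_0|-1}$ for large $r$. It remains to use the standard inequalities
\begin{equation}\label{TM}
T(r,f)\leq\log^+M(r,f)\leq(2r+1)T(r+1,f),
\end{equation}
see \cite[Theorem~1.6]{hayman}.
\end{proof}

\section{Linearization of the equation}\label{linsec}

We construct solutions first in the convex domain
\begin{equation*}
\Omega=\{z:x+X(y)<0\},\qquad
X(y)=\begin{cases} A\cosh\gamma y, & b\in\R,\\ A\sqrt{1+y^2}, & b\notin\R,\end{cases}
\end{equation*}
where $A$ is a large constant. The translates $\Omega+k$ increase to $\C$ as $k\to+\infty$. Hence a function which is holomorphic in $\Omega$ and satisfies \eqref{YL} in $\Omega-1$ extends, by means of
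\begin{equation}\label{forward}
f(z+1)=\frac{h(z)-f(z)^n}{q(z)},
\end{equation}
to a meromorphic solution in $\C$. Its poles lie in the cosets $\alpha+\Z$ with $q(\alpha)=0$.

If $\sigma$ is holomorphic and zero-free in $\Omega+1$, then the substitution $f=\sigma(1+v)$ turns \eqref{YL} into
\begin{equation}\label{veq}
(1+v(z))^n=1+\eta(z)+\tau(z)v(z+1),
\end{equation}
where
\begin{equation*}
\tau(z)=-\frac{q(z)\sigma(z+1)}{\sigma(z)^n},\qquad \kappa=\frac{h}{\sigma^n},\qquad \eta=\kappa+\tau-1.
\end{equation*}

\begin{lemma}\label{normal}
Let $\varepsilon=1/200$. If $A$ is large enough, then $\sigma$ can be chosen so that in $\Omega$ we have $\log^+|\sigma(z)|=O(|z|)$ and
\begin{equation}\label{small}
0<|\tau|\leq1+\varepsilon,\qquad|\eta|\leq\varepsilon.
\end{equation}
In addition, if $b\in\R$, then $|\tau-1|\leq\varepsilon/2$ and $|\kappa|\leq\varepsilon/2$. If $b\notin\R$, then $|\tau(z)|\leq e^{-\delta|x|}$ for some $\delta>0$, and any branch of $\log\tau$ is $O(|z|)$.
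\end{lemma}

\begin{proof}
For large $A$ we have $|x|\geq X(y)/2$ and $q(z)\neq0$ in $\Omega+1$.

If $b\in\R$, let $\sigma$ be a branch of $(-q)^{1/(n-1)}$. Then $\tau(z)=\sigma(z+1)/\sigma(z)=1+O(1/A)$. Moreover $|h(z)|\leq|c|e^{b|y|}$, while $|\sigma(z)|^n$ is comparable to $|z|^\nu\geq(A/4)^\nu e^{b|y|}$. Hence $\kappa=O(A^{-\nu})$.

If $b\notin\R$, then for large $A$ we have $|z|\leq2|x|$ and $|\im(bz)|\geq|\im b||x|/2$ in $\Omega+1$. So $h$ is zero-free there, and $|h'/h|\leq2|b|$. Let $\sigma$ be a branch of $h^{1/n}$. Then $\kappa=1$, $\eta=\tau$, and
\begin{equation*}
|\tau(z)|\leq C|q(z)||h(z)|^{-(n-1)/n}\leq C|x|^de^{-|\im b||x|/4}
\end{equation*}
with constants independent of $A$. We may therefore take $\delta=|\im b|/5$ when $A$ is large. Finally, $\tau'/\tau$ is bounded in the convex domain $\Omega$, which gives the estimate for $\log\tau$.
\end{proof}

We fix $A$ and $\sigma$ as in Lemma~\ref{normal}, and put $\Delta=\{u\in\C:|u|<1/20\}$. The next result is a non-autonomous form of the classical construction of Koenigs and Poincar\'e at a repelling fixed point (see \cite[\S8]{milnor}).

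\begin{theorem}\label{linearization}
There are holomorphic functions $a$ and $p$ in $\Omega$, and a holomorphic function $\Phi$ in $(\Omega+1)\times\C$, with the following properties.
\begin{itemize}
\item[(i)] We have $0<|a|\leq\frac35\min\{1,|\tau|\}$ and $|p|\leq1/100$, and $a/\tau$ has a bounded holomorphic logarithm.
\item[(ii)] For each $z$, the function $\Phi(z,\cdot)$ is injective in $\Delta$, and $|\Phi(z,u)|<1/10$ for $u\in\Delta$.
\item[(iii)] For all $z\in\Omega$ and $u\in\C$,
\begin{equation*}
\bigl(1+\Phi(z,a(z)u+p(z))\bigr)^n=1+\eta(z)+\tau(z)\Phi(z+1,u).
\end{equation*}
\end{itemize}
\end{theorem}

\begin{proof}
In this proof primes denote derivatives with respect to $v$. For $z\in\Omega$ and $v$ in the disc $D=\{|v|<1/10\}$, we have $|\eta(z)+\tau(z)v|<1/9$ by \eqref{small}. Using the principal root, define
\begin{equation*}
g_z(v)=(1+\eta(z)+\tau(z)v)^{1/n}-1.
\end{equation*}
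Then
\begin{equation*}
|g_z(0)|\leq\varepsilon,\qquad 0<|g_z'|\leq\frac35,\qquad\left|\frac{g_z''}{g_z'}\right|\leq\frac65,
\end{equation*}
and so $g_z(D)\subset D$. For $z\in\Omega+1$ put $G_{z,k}=g_{z-k}\circ\cdots\circ g_{z-1}$, with $G_{z,0}$ the identity. Since $|G_{z,k}(v)-G_{z,k}(0)|\leq(3/5)^k|v|$, the $k$th factor of the product
\begin{equation*}
\prod_{k=0}^\infty\frac{g_{z-k-1}'(G_{z,k}(v))}{g_{z-k-1}'(G_{z,k}(0))}
=\lim_{k\to\infty}\frac{G_{z,k}'(v)}{G_{z,k}'(0)}
\end{equation*}
has a holomorphic logarithm of modulus at most $\frac65(\frac35)^k|v|$. The product therefore converges uniformly. Let $\psi_z$ be its primitive in $D$ with $\psi_z(0)=0$. Then $\psi_z(v)$ is holomorphic in both variables, and
\begin{equation}\label{psi}
|\log\psi_z'(v)|\leq3|v|,\qquad|\psi_z'(v)-1|<\frac12.
\end{equation}
Hence $\psi_z$ is injective in $D$, and $\psi_z(D)\supset\Delta$ by Rouch\'e's theorem.

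Since $G_{z+1,k+1}=G_{z,k}\circ g_z$, the chain rule shows that $\psi_{z+1}'$ is a constant multiple of $(\psi_z\circ g_z)'$. Thus for $z\in\Omega$,
\begin{equation}\label{conj}
\psi_z\circ g_z=L_z\circ\psi_{z+1},\qquad L_z(u)=a(z)u+p(z),
\end{equation}
where
\begin{equation*}
a(z)=\frac{\tau(z)}{n}(1+\eta(z))^{1/n-1}\psi_z'(g_z(0)),\qquad p(z)=\psi_z(g_z(0)).
\end{equation*}
Assertion (i) follows from \eqref{small} and \eqref{psi}. It implies that $L_z(\Delta)\subset\Delta$, and that
\begin{equation}\label{contract}
|L_{z-k}\circ\cdots\circ L_{z-1}(u)|\leq|u|\prod_{j=1}^k|a(z-j)|+\frac1{40}.
\end{equation}

The polynomial $Q_z(v)=((1+v)^n-1-\eta(z))/\tau(z)$ is a left inverse of $g_z$. So \eqref{conj} gives
\begin{equation}\label{inverse}
\psi_{z+1}^{-1}=Q_z\circ\psi_z^{-1}\circ L_z\quad\text{in }\Delta.
\end{equation}
For $z\in\Omega+1$ and $u\in\C$, take $k$ with $(3/5)^k|u|<1/40$ and define
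\begin{equation*}
\Phi(z,u)=Q_{z-1}\circ\cdots\circ Q_{z-k}\circ\psi_{z-k}^{-1}\circ L_{z-k}\circ\cdots\circ L_{z-1}(u).
\end{equation*}
This makes sense by \eqref{contract}, and it does not depend on $k$ by \eqref{inverse}. Hence $\Phi$ is holomorphic, and $\Phi(z,\cdot)=\psi_z^{-1}$ in $\Delta$, which proves (ii). By construction $\Phi(z+1,u)=Q_z(\Phi(z,L_z(u)))$, which is (iii).
\end{proof}

\section{Solutions of the linearized equation}\label{linearsec}

By Theorem~\ref{linearization}(iii) and \eqref{veq}, every function $u$ which is holomorphic in $\Omega$ and satisfies
\begin{equation}\label{lineq}
u(z)=a(z)u(z+1)+p(z),\qquad z\in\Omega-1,
\end{equation}
gives a solution
\begin{equation}\label{fdef}
f(z)=F(z,u(z)),\qquad F(z,u)=\sigma(z)\bigl(1+\Phi(z,u)\bigr),
\end{equation}
of \eqref{YL}. We need a family of solutions of \eqref{lineq} which is large enough for the removal of the poles created by \eqref{forward}. In order to control the growth of $f$, we also need to know where $u$ takes its values in $\Delta$.

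\begin{theorem}\label{linear}
There are holomorphic functions $u_0$ and $w$ in $\Omega$, with $w$ zero-free, such that for every polynomial $P$ the function
\begin{equation*}
u_P(z)=u_0(z)+P(e^{2\pi iz})w(z)
\end{equation*}
satisfies \eqref{lineq}. Moreover, there is a constant $C>A$, depending on $P$, such that $u_P(z)\in\Delta$ whenever
\begin{equation}\label{region}
x\leq-C(1+|y|)e^{\gamma|y|}.
\end{equation}
\end{theorem}

The proof is given in section~\ref{linearproof}. Let $f_P$ be the meromorphic solution of \eqref{YL} in $\C$ which corresponds to $u_P$. By Theorem~\ref{linearization}(ii), different polynomials $P$ give different solutions $f_P$, and
\begin{equation}\label{fsmall}
|f_P|\leq2|\sigma|\quad\text{in the region \eqref{region}.}
\end{equation}

\section{Exceptional equations and sharpness of Theorem~\ref{main}}\label{excsec}

Let $b$ be real. In terms of $W=f/\sigma$, equation \eqref{YL} reads
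\begin{equation*}
W(z)=\frac{W(z-1)^n-\kappa(z-1)}{\tau(z-1)},\qquad z\in\Omega+1.
\end{equation*}
By Lemma~\ref{normal}, and since $n4^{1-n}\leq1/2$, the right side defines a contraction of the set of holomorphic functions in $\Omega+1$ with $\sup|W|\leq1/4$. Its fixed point gives a meromorphic solution $f_*$ of \eqref{YL} in $\C$, which is holomorphic in $\Omega$ and satisfies
\begin{equation}\label{fstar}
|f_*|\leq|\sigma|/4\quad\text{in }\Omega.
\end{equation}
Explicitly, in $\Omega$ the function $f_*$ is the limit of the sequence
\begin{equation*}
f_0=0,\qquad f_{k+1}(z+1)=\frac{h(z)-f_k(z)^n}{q(z)}.
\end{equation*}

\begin{theorem}\label{exceptional}
If equation \eqref{YL} is exceptional, then it has an entire solution if and only if $f_*$ is entire. In that case $f_*$ is the only one.
\end{theorem}

\begin{proof}
Let $\alpha$ be a common zero of $q$ and $h$. Since $b\in\pi\Z$, the function $h$ vanishes on $\alpha+\Z$. Hence all $f_k$ vanish on $(\alpha+\Z)\cap\Omega$, and so does $f_*$. If $f$ is an entire solution, then \eqref{YL} gives $f(\alpha)=0$, and then $f(\alpha-k)=0$ for all $k\geq1$ by induction.

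Suppose that $f\not\equiv f_*$, and for $\alpha-k\in\Omega$ let $m_k\geq1$ be the multiplicity of the zero of $f-f_*$ at $\alpha-k$. From
\begin{equation*}
q(z)\bigl(f(z+1)-f_*(z+1)\bigr)=-\bigl(f(z)-f_*(z)\bigr)\sum_{j=0}^{n-1}f(z)^jf_*(z)^{n-1-j}
\end{equation*}
we obtain $m_k\geq m_{k+1}+n-1$ for all large $k$. This is impossible.
\end{proof}

\begin{example}
The equation $f(z)^n+zf(z+1)=c\sin\pi z$ is exceptional. Its solution $f_*$ vanishes at the large negative integers, and hence, by \eqref{forward}, at all integers $k\leq0$. So the numerator in \eqref{forward} vanishes at the simple zero of $q$, and $f_*$ is entire. This equation therefore has exactly one entire solution, and exceptional equations cannot be included in Theorem~\ref{main}.
\end{example}

\begin{example}
Suppose that $b\notin\pi\Z$, and that no two distinct zeros of $q$ differ by an integer. Then \eqref{YL} has an entire solution if and only if no multiple zero of $q$ is a zero of $\sin bz$. Necessity was shown in Example~\ref{none}. Conversely, let $q(\alpha)=0$. If $h(\alpha)\neq0$, then the proof of Corollary~\ref{generic} gives a formal solution over $\alpha$. If $h(\alpha)=0$ and $\alpha$ is a simple zero of $q$, put $\varphi_0=0$. Then \eqref{formal} determines power series $\varphi_k$ for $k\geq1$. Since $h(\alpha-1)\neq0$, there is also a solution $\varphi_{-1}$ with $\varphi_{-1}(0)\neq0$, and we continue to the left as in the proof of Corollary~\ref{generic}.
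\end{example}

\section{The proof of Theorem \ref{linear}}\label{linearproof}

Solving difference equations by means of a periodic Cauchy kernel with convergence factors goes back to Guichard \cite{guichard}. We use the following version of this method.

\begin{lemma}\label{dbarlemma}
Let $g$ be a smooth function in $\C$ of period $1$ such that $|g(z)|\leq G(|y|)$. Then $\dbar V=g$ has a smooth solution $V$ of period $1$ such that
\begin{itemize}
\item[(a)] $|V(z)|\leq C(1+|y|)G(|y|)$, if $G(s)$ is a constant multiple of $(1+s)^me^{\gamma s}$ with $m\geq0$;
\item[(b)] $|V(z)|\leq Ce^{|y|}G(|y|)$, if $\log G$ is a smooth, convex and non-decreasing function on $[0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\zeta=\xi+is$. Let $N(s)\geq1$ be an integer-valued measurable function, to be chosen below, and put
\begin{equation*}
V_+(z)=\int_0^\infty\!\!\int_0^1g(\zeta)\mathcal K(z,\zeta)\,d\xi\,ds,\qquad
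\mathcal K(z,\zeta)=\frac{2i\,e^{2\pi iN(s)(\zeta-z)}}{1-e^{2\pi i(\zeta-z)}}.
\end{equation*}
As a function of $z$, the kernel is meromorphic and has period $1$. Its poles are the points of $\zeta+\Z$, and they are simple with residue $1/\pi$. Put $\ell(s)=1+\log^+(1/|s|)$. Since $|e^{2\pi i(\zeta-z)}|=e^{2\pi(y-s)}$, we have
\begin{equation}\label{kernel}
\int_0^1|\mathcal K(z,\zeta)|\,d\xi\leq C\ell(y-s)e^{\lambda(y-s)}
\quad\text{if }2\pi(N(s)-1)\leq\lambda\leq2\pi N(s),
\end{equation}
with an absolute constant $C$.

In case (a) let $N$ be the integer with $2\pi(N-1)\leq\gamma<2\pi N$. For $s\leq|y|$ we use \eqref{kernel} with $\lambda=\gamma$. As $G(s)e^{\gamma(y-s)}\leq G(|y|)$, this range contributes at most $C(1+|y|)G(|y|)$. For $s>|y|$ we use $\lambda=2\pi N>\gamma$ and
\begin{equation*}
G(s)e^{\lambda(y-s)}\leq G(|y|)(1+s-|y|)^me^{-(\lambda-\gamma)(s-|y|)},
\end{equation*}
so this range contributes at most $CG(|y|)$.

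In case (b) put $\phi(s)=s+\log G(s)$ and $N(s)=\lceil\phi'(s)/2\pi\rceil$, and use $\lambda=\phi'(s)$. By convexity,
\begin{equation*}
G(s)e^{\phi'(s)(y-s)}\leq e^{-s}e^{\phi(|y|)},
\end{equation*}
and hence $|V_+(z)|\leq Ce^{|y|}G(|y|)$.

In both cases the integral of $|g\mathcal K|$ is locally bounded in $z$. By Fubini's theorem, $\dbar V_+$ is, as a distribution, the product of $g$ and the characteristic function of the upper half-plane. The substitution $z\mapsto-z$ gives a corresponding function $V_-$ for the lower half-plane. By Weyl's lemma, $V_++V_-$ agrees almost everywhere with a smooth function $V$, which has the required properties.
\end{proof}

Denote by $\Sigma$ the band $\{z:-3\leq x+X(y)\leq-1\}$, which lies in $\Omega$.

\begin{lemma}\label{sum}
Let $E$ be holomorphic in $\Omega$, and suppose that
\begin{equation*}
(1+|X'(y)|)|E(z)|\leq G(|y|),\qquad z\in\Sigma,
\end{equation*}
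where $G$ is as in case \textup{(a)} or \textup{(b)} of Lemma~\ref{dbarlemma}. Then there is a holomorphic function $U$ in $\Omega$ such that
\begin{equation}\label{Ueq}
U(z)-U(z+1)=E(z),\qquad z\in\Omega-1,
\end{equation}
and which satisfies on $\Sigma$ the corresponding estimate of Lemma~\ref{dbarlemma}.
\end{lemma}

\begin{proof}
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Put $\chi(z)=\chi_0(x+X(y))$, and extend $\chi E$ and $E\dbar\chi$ by zero outside $\Omega$. The sums
\begin{equation*}
S(z)=\sum_{k\geq0}(\chi E)(z+k),\qquad g(z)=\sum_{k\in\Z}(E\dbar\chi)(z+k)
\end{equation*}
are locally finite. We have $S(z)-S(z+1)=E(z)$ in $\Omega-2$, and $\dbar S=g$ in $\Omega-1$. Moreover $|S(z)|\leq2G(|y|)$ on $\Sigma$, and $|g(z)|\leq CG(|y|)$ in $\C$.

Let $V$ be given by Lemma~\ref{dbarlemma}. Then $U=S-V$ is holomorphic in $\Omega-1$ and satisfies the equation in \eqref{Ueq} for $z\in\Omega-2$. The formula $U(z)=U(z-1)-E(z-1)$ extends it to a solution of \eqref{Ueq} in $\Omega$. By continuity $U=S-V$ on all of $\Sigma$, which gives the estimate.
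\end{proof}

\noindent\textit{Proof of Theorem \ref{linear}: } For $s\geq0$ put
\begin{equation*}
\Lambda(s)=\begin{cases}(1+s)e^{\gamma s}, & b\in\R,\\ (1+s)^2, & b\notin\R.\end{cases}
\end{equation*}
This function is convex and increasing. Fix a branch of $\log a$ in $\Omega$, and recall Lemma~\ref{normal} and Theorem~\ref{linearization}(i). If $b\in\R$, then $\log a$ is bounded and $X'(y)=O(e^{\gamma|y|})$. If $b\notin\R$, then $\log a=O(1+|y|)$ on $\Sigma$ and $X'$ is bounded. In either case, part (a) of Lemma~\ref{sum} with $E=\log a$ gives a function $U_1$ with $|U_1(z)|\leq C\Lambda(|y|)$ on $\Sigma$. The function $w=e^{U_1}$ is zero-free and satisfies
\begin{equation*}
w(z)=a(z)w(z+1).
\end{equation*}

Next we apply part (b) of Lemma~\ref{sum} with $E=p/w$ and $G=e^{C\Lambda}$. If $U_2$ is the resulting function, then $u_0=wU_2$ satisfies \eqref{lineq}, and so does every $u_P$. Since $\log^+|P(e^{2\pi iz})|=O(1+|y|)$, we have
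\begin{equation*}
|u_P(z)|\leq e^{C\Lambda(|y|)},\qquad z\in\Sigma.
\end{equation*}
It follows from \eqref{contract} that for $z\in\Sigma$ and $k\geq1$,
\begin{equation*}
|u_P(z-k)|\leq e^{C\Lambda(|y|)}\prod_{j=1}^k|a(z-j)|+\frac1{40}.
\end{equation*}
The product is at most $(3/5)^k$ if $b\in\R$, and at most $e^{-\delta k^2/2}$ if $b\notin\R$. In both cases $u_P(z-k)\in\Delta$ for $k\geq C(1+|y|)e^{\gamma|y|}$. Since $X(y)\leq A(1+|y|)e^{\gamma|y|}$, the points $z-k$ obtained in this way cover a region of the form \eqref{region}. \hfill$\Box$

\section{The proof of Theorem \ref{main}}\label{mainproof}

We call a series $\varphi\in\C[[t]]$ \textit{admissible at} $\beta\in\C$ if all of the Laurent series
\begin{equation*}
\varphi_0=\varphi,\qquad\varphi_{k+1}(t)=\frac{h(\beta+k+t)-\varphi_k(t)^n}{q(\beta+k+t)},\quad k\geq0,
\end{equation*}
belong to $\C[[t]]$. We then call $\varphi(0)$ an \textit{admissible value at} $\beta$.

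Admissibility depends only on $\varphi$ modulo $t^d$. Indeed, at the $k$th step the order of the difference of two power series drops by at most the multiplicity of $\beta+k$ as a zero of $q$, and the sum of these multiplicities is at most $d$.

\begin{lemma}\label{three}
Suppose that \eqref{YL} is not exceptional, and that it has a formal solution over a zero $\alpha$ of $q$. Then there is a point $\beta\in(\alpha+\Z)\cap\Omega$ at which there are at least three admissible values.
\end{lemma}

\begin{proof}
Each term $\varphi_k$ of the formal solution is admissible at $\alpha+k$. If $\varphi_k(0)=0$ whenever $\alpha+k\in\Omega$, then \eqref{formal} gives $h(\alpha+k)=0$ for all large negative $k$. This implies that $b\in\pi\Z$ and $h(\alpha)=0$, which has been excluded. Hence there is a non-zero admissible value at some $\beta_0\in(\alpha+\Z)\cap\Omega$.

Put $\beta_k=\beta_0-k$ for $k\geq0$. These points lie in $\Omega$, so $q(\beta_k)\neq0$. Let $\mathcal V_k$ be the set of non-zero admissible values at $\beta_k$. It is invariant under multiplication by the $n$th roots of unity, so the lemma follows if $n\geq3$.

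Let $n=2$. If $v\in\mathcal V_k$ and $v\neq h(\beta_{k+1})/q(\beta_{k+1})$, then we can take square roots of power series and conclude that both square roots of $h(\beta_{k+1})-q(\beta_{k+1})v$ belong to $\mathcal V_{k+1}$. By induction, every $\mathcal V_k$ has at least two elements. Suppose that $\mathcal V_k=\{v_k,-v_k\}$ for all $k$. Then one of the numbers $\pm v_k$ equals $h(\beta_{k+1})/q(\beta_{k+1})$, for otherwise $\mathcal V_{k+1}$ would have at least four elements. Using the other one, we obtain
\begin{equation*}
|v_{k+1}|^2=2|h(\beta_{k+1})|=2|q(\beta_{k+1})||v_k|.
\end{equation*}
Thus $\log|v_{k+1}|=\frac12\log|v_k|+\frac d2\log k+O(1)$. It follows that $\log|v_k|=d\log k+O(1)$, and so
\begin{equation*}
\log|h(\beta_k)|=2d\log k+O(1).
\end{equation*}
But $|h(\beta_k)|$ is bounded if $b\in\R$, and grows exponentially if $b\notin\R$. This contradiction proves the lemma.
\end{proof}

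\noindent\textit{Proof of Theorem \ref{main}: } Clearly (iii) implies (i), and (i) implies (ii). Assume (ii), and let $\beta_1,\ldots,\beta_s\in\Omega$ now denote points given by Lemma~\ref{three}, one in each coset of $\Z$ that contains a zero of $q$.

The function $F(\beta_j,\cdot)$ in \eqref{fdef} is entire, and it is non-constant by Theorem~\ref{linearization}(ii). By Nevanlinna's theorem on totally ramified values \cite[Chapter~2]{hayman}, a non-constant entire function takes every finite value, with at most two exceptions, at some point where its derivative does not vanish. Hence there are a series $\varphi^{(j)}$ admissible at $\beta_j$ and a point $\omega_j\in\C$ such that
\begin{equation*}
F(\beta_j,\omega_j)=\varphi^{(j)}(0),\qquad\frac{\partial F}{\partial u}(\beta_j,\omega_j)\neq0.
\end{equation*}
After truncation we may assume that $\varphi^{(j)}$ is a polynomial. The implicit function theorem gives a function $\widetilde u_j$, holomorphic near $\beta_j$, such that
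\begin{equation*}
F(z,\widetilde u_j(z))=\varphi^{(j)}(z-\beta_j).
\end{equation*}

The numbers $e^{2\pi i\beta_j}$ are distinct, the map $z\mapsto e^{2\pi iz}$ is locally biholomorphic, and $w$ is zero-free. By Hermite interpolation there are uncountably many polynomials $P$ such that
\begin{equation*}
u_P(z)=\widetilde u_j(z)+O((z-\beta_j)^d),\qquad z\to\beta_j,\quad j=1,\ldots,s.
\end{equation*}
For such a $P$, the Taylor series of $f_P$ at $\beta_j$ agrees with $\varphi^{(j)}$ modulo $t^d$, and so it is admissible. Therefore $f_P$ has no pole at $\beta_j+k$ for $k\geq0$. The points $\beta_j+k$ with $k<0$ lie in $\Omega$, and $f_P$ has no poles outside the cosets $\beta_j+\Z$. Hence $f_P$ is entire. These solutions are distinct, as noted in section~\ref{linearsec}, and they are of infinite order by Corollary~\ref{infinite}. \hfill$\Box$

\section{The proof of Theorem \ref{growth}}\label{growthproof}

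The inequality $\varsigma(f)\geq1$ is Corollary~\ref{infinite}. Let $b>0$, so that the right side of \eqref{lower} is $\gamma$, and suppose that \eqref{lower} fails. By \eqref{TM} there are $\gamma'\in(0,\gamma)$ and $r_j\to\infty$ such that
\begin{equation*}
\log\log M(r_j,f)\leq e^{\gamma'r_j}.
\end{equation*}
Let $x\leq0$ and $|y|\leq r_j-1$, and put $k=\lfloor-x\rfloor$, so that $|z+k|\leq r_j$. If $|f(z)|\geq e\rho(z)$, then Lemma~\ref{escape} gives $k\log n\leq e^{\gamma'r_j}$. Consequently $|f|\leq e\rho$ in the half-strip
\begin{equation*}
H_j=\{z:x\leq-2e^{\gamma'r_j}-1,\ |y|\leq r_j-1\}.
\end{equation*}
Fix $\theta$ with $\gamma'/\gamma<\theta<1$, and put
\begin{equation*}
z_j=-e^{\gamma\theta r_j}+i\theta r_j.
\end{equation*}
Then $z_j\in H_j$ for large $j$, and the distance from $z_j$ to $\partial H_j$ tends to infinity. Since $\nu\gamma=b$, the points $z_j$ satisfy \eqref{curve}. This contradicts Lemma~\ref{rescaling}, and \eqref{lower} is proved.

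Suppose now that \eqref{YL} has an entire solution, with $b$ real or not. We claim that there is an entire solution $f$ such that $|f|\leq2|\sigma|$ in a region of the form \eqref{region}. If the equation is not exceptional, this follows from the proof of Theorem~\ref{main} and \eqref{fsmall}. Otherwise it follows from Theorem~\ref{exceptional} and \eqref{fstar}.

Choose $R_0\in\R$ such that $\pm R_0\notin\re\alpha+\Z$ for every zero $\alpha$ of $q$. For large $R\in R_0+\Z$, let $\Gamma_R$ be the boundary of the square $|x|,|y|\leq R$. Then $1/q$ is bounded on $\Gamma_R+\Z$, uniformly in $R$. With $C$ as in \eqref{region}, put
\begin{equation*}
k=\left\lceil R+C(1+R)e^{\gamma R}\right\rceil.
\end{equation*}
If $z\in\Gamma_R$, then $z-k$ lies in the region \eqref{region}, and $|z-j|\leq3k$ for $0\leq j\leq k$. Hence there is a constant $C_1$, independent of $R$ and $z$, such that the numbers $|f(z-k)|$, $|h(z-j)|$ and $2/|q(z-j)|$, $0\leq j\leq k$, are all at most $e^{C_1k}$. By \eqref{forward}, the quantities
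\begin{equation*}
M_j=\max\{e^{C_1k},|f(z-k+j)|\}
\end{equation*}
satisfy $M_0=e^{C_1k}$ and $M_{j+1}\leq M_j^{n+1}$ for $0\leq j<k$. Therefore $\log|f(z)|\leq C_1k(n+1)^k$ on $\Gamma_R$. Taking $R\in[r,r+1)$ and using the maximum principle and \eqref{TM}, we conclude that
\begin{equation*}
\log T(r,f)=O(re^{\gamma r}),\qquad r\to\infty.
\end{equation*}
If $b\notin\R$, then $\gamma=0$ and so $\varsigma(f)\leq1$. If $b\in\R$, then $\log\log T(r,f)\leq\gamma r+O(\log r)$. Together with the lower bounds, this proves the last assertion of the theorem. \hfill$\Box$

\end{document}
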